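# Rank-one convexity implies quasiconvexity for homogeneous isotropic integrands in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Morrey's problem for all integrands on $2\times2$ matrices of the form $H(A)+G(\det A)$, where $H$ is isotropic and positively homogeneous of any real degree and $G$ is arbitrary. Every such rank-one convex integrand is quasiconvex, and in fact closed $W^{1,2}$-quasiconvex. It may be defined on all matrices, on those with positive determinant, or only on a quasiconformal cone. The proof writes the integrand as a supremum of explicit, generally non-homogeneous, functions built from the Burkholder–Šverák integrand, whose quasiconvexity was recently established.

## 1. Introduction

Write $A\in\mathbb R^{2\times2}$ as $Az=a_+z+a_-\bar z$, and define the following functions of $A$:
$$x=|a_+|,\qquad y=|a_-|,\qquad s=x+y,\qquad t=x-y,\qquad d=st .$$
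Then $x$ and $y$ are convex, $s=|A|$ is the operator norm, and $d=\det A$. An integrand $F$ is *isotropic* if $F(O_1AO_2)=F(A)$ for all $O_1,O_2\in SO(2)$. Equivalently, $F(A)=F(\operatorname{diag}(s,t))$. Put
$$\mathbb R^{2\times2}_+=\{d>0\},\qquad Q_K=\{s^2\le Kd\}\quad(1<K<\infty).$$

Morrey's problem asks whether rank-one convexity implies quasiconvexity. There are counterexamples in larger matrix spaces [3, 13], but the $2\times2$ case is open.

### 1.1. Previous results

Astala, Faraco, Guerra, Koski and Kristensen [1], building on [4], proved that the Burkholder integrand
$$B_p=s^{p-1}\big((p-1)y-x\big),\qquad p=\tfrac{2K}{K-1},$$
restricted to $Q_K$, is closed quasiconvex [1, Theorem 1.4]. They deduced that rank-one convexity implies quasiconvexity for energies $G(\det A)+h(|A|^2/\det A)$ on $\mathbb R^{2\times2}_+$ when $h$ is convex [1, Theorem 1.8].

In September 2026, Agazzi et al. proved the following theorem about an integrand of Burkholder and Šverák. The case of Hessians is due to Guerra [9].

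**Theorem A** ([2, Theorem 1]). *The integrand*
$$L(A)=\begin{cases}d,&s\le1,\\ 2x-1,&s>1,\end{cases}$$
*is quasiconvex on $\mathbb R^{2\times2}$.*

This gives the full quasiconvexity of the Burkholder integrands, and with it the Iwaniec conjecture. For classes of homogeneous isotropic rank-one convex integrands, the best results I know of are these.

* Quartic polynomials in this class, including the Dacorogna–Marcellini energies, are quasiconvex (Bruno and Pasqualotto [7]).
* Non-negative integrands in this class are quasiconvex *at conformal matrices* (Guerra and Kristensen [10], combined with [2] when the degree is below $2$).
* Integrands of degree zero on $\mathbb R^{2\times2}_+$ are polyconvex (Martin, Ghiba and Neff [12]).

### 1.2. New results

We treat the whole class, at every matrix and in every degree, and we allow an arbitrary volumetric term.

Let $\mathscr M$ be the set of homogeneous $W^{1,2}$-gradient Young measures, and let $\bar\nu$ denote the barycentre of $\nu$. We use two standard facts; see [11] and [1, §2.2].

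* Every $\nu\in\mathscr M$ has a finite second moment. It satisfies Jensen's inequality for every quasiconvex $E$ with $|E|\le C(1+s^2)$. In particular, $\int\det\,d\nu=\det\bar\nu$.
* If $f\in A+W^{1,2}_0(\Omega,\mathbb R^2)$, the distribution of $Df$ belongs to $\mathscr M$ and has barycentre $A$.

Here $\Omega$ is a bounded domain with $|\partial\Omega|=0$. As in [1], the upper integral $\int^*$ equals $+\infty$ if the positive part is not integrable. Otherwise it is the usual integral, with values in $[-\infty,\infty)$.

**Theorem 1.** *Let $p\in\mathbb R$. Let $\mathcal U$ be $\mathbb R^{2\times2}$, $\mathbb R^{2\times2}_+$ or $Q_K$, where the vertex $0$ is removed from $Q_K$ if $p<1$. Let $F:\mathcal U\to\mathbb R$ be continuous and of the form*
$$F(A)=H(A)+G(\det A),$$
*where $H$ is isotropic and $H(rA)=r^pH(A)$ for $r>0$. The following are equivalent.*

1. *$F$ is rank-one convex in the interior of $\mathcal U$.*
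2. *$|\Omega|F(A)\le\int_\Omega^*F(Df)$ whenever $A\in\mathcal U$, $f\in A+W_0^{1,\infty}(\Omega,\mathbb R^2)$ and $Df\in\mathcal U$ a.e.*
3. *$F(\bar\nu)\le\int^*F\,d\nu$ whenever $\nu\in\mathscr M$, $\nu(\mathcal U)=1$ and $\bar\nu\in\mathcal U$.*

No sign or smoothness is assumed, and the two summands need not be rank-one convex separately. Theorem 1 comes from a pointwise structure theorem. For $\lambda>0$ and $|\theta|\le1$ set
$$N_{\lambda,\theta}=(s-\lambda)_+(\lambda-\theta t),\qquad M_{\lambda,\theta}=(\lambda-t)_+(s-\theta\lambda).$$
Let $\Pi=ax+by+cd+e$, where $a,b\ge0$ and $c,e\in\mathbb R$, and let $\omega\ge0$ be a Radon measure on $(0,\infty)$. A *model function* is a function of one of the following two types.

* **Type I:** $W=\Pi+\int N_{\lambda,\theta}\,d\omega(\lambda)$ on $\mathbb R^{2\times2}$, where $\omega$ vanishes near $0$.
* **Type II:** $W=\Pi+\int M_{\lambda,\theta}\,d\omega(\lambda)$ on $\mathbb R^{2\times2}_+$, where $\omega$ vanishes near $\infty$.

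**Theorem 2.** *Let $F$ be as in Theorem 1 and rank-one convex. In the interior of $\mathcal U$, it is the supremum of the model functions lying below it. Type I suffices if $p\ge1$ or $\mathcal U=\mathbb R^{2\times2}$. Otherwise type II suffices.*

**Corollary 3.**

(a) *Every isotropic, positively homogeneous, rank-one convex function on $\mathbb R^{2\times2}$ is quasiconvex. For every continuous, isotropic, positively homogeneous $V:\mathbb R^{2\times2}\to\mathbb R$, the quasiconvex and rank-one convex envelopes coincide.*

(b) *Let $F$ be as in Theorem 1 and rank-one convex, with $\mathcal U=Q_K$ and $p\ge1$. Its extension by $+\infty$ is closed $W^{1,q}$-quasiconvex for every $q>2K/(K+1)$.*

(c) *Every rank-one convex energy $G(\det A)+h(|A|^2/\det A)$ on $\mathbb R^{2\times2}_+$ is quasiconvex, with no assumption on $h$. The inequality holds for all $f\in A+W_0^{1,2}$ with $\det Df>0$ a.e.*

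(d) *Let $F$ be as in Theorem 1 and rank-one convex, with $\mathcal U=\mathbb R^{2\times2}_+$. Suppose that $F$ is bounded below and that $F(A)\to\infty$ as $\det A\to0^+$. Extend $F$ by $+\infty$. Then $f\mapsto\int_\Omega F(Df)$ is sequentially weakly lower semicontinuous on $W^{1,2}$.*

Theorem 1.4 of [1] is the case $F=B_{2K/(K-1)}$ of (b). Part (c) removes the convexity hypothesis from [1, Theorem 1.8]. For $W^{1,2}$ maps, it also answers the question in [1, §9.1] about test maps whose distortion is not integrable.

Part (a) covers homogeneous isotropic polynomials of every degree. It also covers the family
$$\|A\|^p-\kappa\|A\|^{p-2}\det A$$
of Dacorogna, Douchet, Gangbo and Rappaz [8], where $\|\cdot\|$ is the Euclidean norm. The thresholds in $\kappa$ for quasiconvexity and rank-one convexity therefore agree for every $p\ge1$. The case $p=4$ is the main theorem of [7].

Theorem A is an input to our proof and is not reproved here. Theorem 2 is the main new step. We make no claim about general non-homogeneous isotropic integrands.

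## 2. Model functions satisfy Jensen's inequality

The integrand $M_{1,1}$ is a variant of the separating functions of Székelyhidi [14]. An extension of Theorem A to such functions is announced in [2]. We deduce the case we need from Theorem A by summing the inverse of a test map over its fibres, with signs.

**Lemma 4.** *$N_{\lambda,\theta}$ and $M_{\lambda,\theta}$ are quasiconvex on $\mathbb R^{2\times2}$.*

*Proof.* Both are affine in $\theta$, so by scaling we may take $\lambda=1$ and $\theta=\pm1$. We have
$$(s-1)(1-t)=2x-1-d. \tag{1}$$
Hence $N_{1,1}=L-\det$ is quasiconvex. The reflection $A\mapsto A\operatorname{diag}(1,-1)$ exchanges $x$ and $y$, so $N_{1,-1}$ is quasiconvex too. The function $M_{1,-1}=(2y+1-d)_+$ is polyconvex.

It remains to treat $M=M_{1,1}$. By (1), $M\ge 2x-1-d$, with equality where $t\le1$. So $M$ is quasiconvex at those matrices.

Now let $t(A)>1$, so that $M(A)=0$. By approximation, it suffices to prove $\int M(Df)\ge0$ for continuous $f:\mathbb R^2\to\mathbb R^2$ which equal $A$ outside a square and are affine on each triangle of a finite triangulation of the square. Replacing $f$ by $(1-\varepsilon)f+\varepsilon A$ with small $\varepsilon>0$, we may assume that $J=\det Df\ne0$ on every triangle.

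For a.e. $\zeta\in\mathbb R^2$ define
$$h(\zeta)=\sum_{f(z)=\zeta}\operatorname{sgn}J(z)\,z .$$
The number of terms is bounded, and their signs add up to $\deg f=1$. Let $\eta\in C_c^\infty(\mathbb R^2)$. The area formula and the identity $\operatorname{div}\operatorname{cof}Df=0$ give
$$\int h_i\,\partial_j\eta=\int z_i\,(\partial_j\eta)(f)\,J=\int z_i\sum_k(\operatorname{cof}Df)_{jk}\,\partial_k(\eta\circ f)=-\int\eta(f)\,J\,(Df^{-1})_{ij},$$
where $Df^{-1}$ is the inverse matrix. Applying the area formula again, we see that $h$ is Lipschitz, with
$$Dh(\zeta)=\sum_{f(z)=\zeta}\operatorname{sgn}J(z)\,B_z,\qquad B_z=(Df(z))^{-1}.$$
Also $h=A^{-1}$ outside a compact set.

If $\det X>0$, then $s(X^{-1})=1/t(X)$ and $t(X^{-1})=1/s(X)$. For every invertible $X$ we have $x(X^{-1})=x(X)/|\det X|$. Together with (1), these identities give
$$\frac{M(Df(z))+1}{|J(z)|}=\begin{cases}L(B_z),&J(z)>0,\\ 2x(B_z)+1,&J(z)<0.\end{cases}$$
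Let $S(\zeta)$ be the sum of these quantities over $f^{-1}(\zeta)$. We claim that $S\ge L(Dh)$ a.e.

If the fibre is a single point, equality holds. Otherwise it has $n\ge1$ negative and $n+1$ positive points. Since $L\ge(2x-1)_+$ on $\mathbb R^{2\times2}_+$, we obtain both
$$S\ge1\qquad\text{and}\qquad S\ge2\sum_z x(B_z)-1\ge2x(Dh)-1 .$$
The claim follows because $L\le\max\{1,2x-1\}$ everywhere.

For a large disc $\mathcal D$ centred at $0$ we have $f^{-1}(A\mathcal D)=\mathcal D$. Theorem A and $|A^{-1}|<1$ now yield
$$\int_{\mathcal D}\big(M(Df)+1\big)=\int_{A\mathcal D}S\ge\int_{A\mathcal D}L(Dh)\ge|A\mathcal D|\det A^{-1}=|\mathcal D| .\qquad\square$$

**Lemma 5.** *A model function $W$ is continuous and rank-one convex on its domain. If $\nu\in\mathscr M$ is concentrated on that domain and $\bar\nu$ lies in it, then $W(\bar\nu)\le\int^*W\,d\nu$.*

*Proof.* Define $W_n$ by restricting $\omega$ to $[1/n,n]$. By Lemma 4, $W_n$ is quasiconvex on $\mathbb R^{2\times2}$, and it has at most quadratic growth. On any compact subset of the domain of $W$, we have $W_n=W$ for large $n$. This proves the first assertion.

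Take $n$ so large that only one end of the support of $\omega$ is cut off, and fix a matrix. As $\lambda$ increases, $N_{\lambda,\theta}$ can change sign only from negative to positive. The same holds for $M_{\lambda,\theta}$ as $\lambda$ decreases. So either the retained part of the integral is non-positive, or the discarded part is non-negative. Therefore
$$W_n\le\max\{\Pi,W\}.$$
We may assume $W^+\in L^1(\nu)$. Since $\Pi\in L^1(\nu)$, the reverse Fatou lemma gives
$$\int W\,d\nu\ge\limsup_n\int W_n\,d\nu\ge\limsup_nW_n(\bar\nu)=W(\bar\nu).\qquad\square$$

## 3. Removing the volumetric term

Let $\mathcal V$ be the interior of $\mathcal U$, and let $I=\det(\mathcal V)$, which is $\mathbb R$ or $(0,\infty)$. Along a rank-one line $d$ is affine and $s^2$ is convex. Hence such a line meets $\mathcal V$ in an interval.

The next lemma extends a reduction made for $p=0$ by Voss, Martin, Ghiba and Neff [15].

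**Lemma 6.** *Let $F$ be as in Theorem 1 and rank-one convex. On $\mathcal V$ we can write $F=F_0+G_0(\det)$, where $G_0:I\to\mathbb R$ is convex, $F_0$ is isotropic and rank-one convex, and for some $\gamma\in\mathbb R$ and all $r>0$,*
$$F_0(rA)=r^pF_0(A)+\begin{cases}\gamma\,r^2\log r\,\det A,&p=2,\\ \gamma\log r,&p=0,\\ 0,&\text{otherwise.}\end{cases}\tag{2}$$

*Proof.* Consider the rank-one lines $\Lambda$ on which $\det$ is not constant. Parametrise $\Lambda\cap\mathcal V$ by the determinant, which ranges over an open interval $I_\Lambda$. These intervals cover $I$. The second derivative of $F$ along $\Lambda$ is a non-negative Radon measure $m_\Lambda$ on $I_\Lambda$.

Consider all non-negative measures on $I$ that are at most $m_\Lambda$ on $I_\Lambda$ for every $\Lambda$. This family is locally bounded and closed under taking the maximum of two measures. Its supremum $m$ is therefore its greatest element. Choose a convex $G_0$ with $G_0''=m$. Then $F_0=F-G_0(\det)$ is rank-one convex.

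Moreover, *if $v$ is continuous and $F_0+v(\det)$ is rank-one convex, then $v$ is convex.* Indeed, $v''\ge-(m_\Lambda-m)$ on each $I_\Lambda$. So $v''$ is a signed Radon measure, and $m+(v'')^-\le m_\Lambda$ on each $I_\Lambda$. The maximality of $m$ forces $(v'')^-=0$.

The form of $F$ gives $r^{-p}F_0(rA)=F_0(A)+v_r(\det A)$ with $v_r$ continuous. The left side is rank-one convex, so $v_r$ is convex for every $r>0$. But $v_r(d)=-r^{-p}v_{1/r}(r^2d)$, so $v_r$ is also concave. Hence
$$F_0(rA)=r^pF_0(A)+\alpha(r)\det A+\beta(r)$$
with $\alpha,\beta$ continuous. Applying this twice gives
$$\alpha(r\rho)=r^p\alpha(\rho)+\rho^2\alpha(r),\qquad \beta(r\rho)=r^p\beta(\rho)+\beta(r).$$

If $p\ne2$, symmetry in $r$ and $\rho$ gives $\alpha(r)=\alpha_0(r^2-r^p)$. We remove this term by moving $\alpha_0\det$ from $F_0$ to $G_0(\det)$. If $p=2$, then $\alpha(r)/r^2$ is a continuous additive function of $\log r$, so $\alpha(r)=\gamma r^2\log r$.

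Likewise, if $p\ne0$, then $\beta(r)=\beta_0(1-r^p)$, and we move the constant $\beta_0$ to $G_0$. If $p=0$, then $\beta(r)=\gamma\log r$. $\square$

## 4. Supporting model functions

In this section we also allow $\mathcal V$ to be the image of one of our open cones under the reflection $A\mapsto A\operatorname{diag}(1,-1)$. We assume that $p\ge1$ and that $F:\mathcal V\to\mathbb R$ is isotropic and rank-one convex, with
$$F(rA)=r^pF(A)+\gamma\,r^2\log r\,\det A,\qquad \gamma=0\ \text{ unless }p=2. \tag{3}$$
Then $F$ is continuous, and for $A\neq0$,
$$F(A)=s^pg(t/s)+\gamma\,d\log s,$$
where $g(k)=F(\operatorname{diag}(1,k))$ is convex.

The first inequality in the next lemma is a form of the extremality of the Burkholder integrand; compare [5] and [1, §5.2].

**Lemma 7.** *Suppose $\mathrm{Id}\in\mathcal V$, and put*
$$\psi(\sigma)=F(\sigma\,\mathrm{Id})=g(1)\sigma^p+\gamma\sigma^2\log\sigma .$$
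*Then, on $\mathcal V$,*
$$F\ge\psi(s)-y\psi'(s)\quad\text{if }s>0,\qquad\quad F\ge\psi(t)+y\psi'(t)\quad\text{if }t>0 .$$

*Proof.* Fix $\sigma>0$. The function $\chi(\tau)=F(\operatorname{diag}(\sigma,\tau))$ is convex on an open interval containing $\sigma$. By isotropy and (3), for $\tau$ near $\sigma$,
$$\chi(\tau)=F(\operatorname{diag}(\tau,\sigma))=(\tau/\sigma)^p\chi(\sigma^2/\tau)+\gamma\sigma\tau\log(\tau/\sigma).$$
Taking the right derivative at $\tau=\sigma$ gives
$$\chi'_+(\sigma)+\chi'_-(\sigma)=p\psi(\sigma)/\sigma+\gamma\sigma=\psi'(\sigma).$$
So $\psi'(\sigma)/2$ is a subgradient of $\chi$ at $\sigma$, that is,
$$\chi(\tau)\ge\psi(\sigma)+\tfrac12(\tau-\sigma)\psi'(\sigma).$$
Now take $(\sigma,\tau)=(s,t)$ and $(\sigma,\tau)=(t,s)$. $\square$

**Proposition 8.** *Let $A_0\in\mathcal V$ satisfy $|t(A_0)|<s(A_0)$, and suppose that $g$ is differentiable at $k=t(A_0)/s(A_0)$. Then there is a model function $W$ of type I with $W\le F$ on $\mathcal V$ and $W(A_0)=F(A_0)$.*

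*Proof.* The hypotheses and the class of type I functions are invariant under dilations and under the reflection. By a dilation and isotropy, we may assume $A_0=\operatorname{diag}(1,k)$. Its coordinates $a_+,a_-$ are then the positive numbers $x_0=(1+k)/2$ and $y_0=(1-k)/2$.

Let $\tau\mapsto\alpha+\beta\tau$ be the tangent line to $g$ at $k$. Put
$$T(s,t)=\alpha s^p+\beta s^{p-1}t+\gamma st\log s,\qquad P=p\alpha,\qquad R=(p-2)\beta+\gamma .$$
By convexity of $g$, we have $T\le F$. Moreover, $F$ is differentiable at $A_0$, with the same value and derivative there as $T$. Direct computation gives
$$T_t(1,t)=\beta,\qquad T_s(1,t)=P+(R+\beta)t,\qquad T_{ss}=(p-1)s^{p-3}(Ps+Rt). \tag{4}$$

**Case 1: $P\ge|R|$.** Here we use a truncated form of the representation of Burkholder's integrand through $L$, due to Baernstein and Montgomery-Smith [6]. Set
$$\Pi=T(1,t)+(s-1)T_s(1,t)=(P-R)x+(P+R)y+(R+\beta)d+\alpha-P$$
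and
$$W=\Pi+(p-1)\int_1^\infty(s-\lambda)_+(P\lambda+Rt)\lambda^{p-3}\,d\lambda .$$
This is of type I, with $\theta=-R/P$ if $P>0$, and with $\omega=0$ if $P=0$.

By Taylor's formula, $W=T$ for $s\ge1$. For $s<1$ we have $W=\Pi\le T$, because $T_{ss}(\lambda,t)\ge0$ whenever $\lambda\ge|t|$. Thus $W$ has the required properties.

**Case 2: $P<|R|$.** The reflection keeps $P$ and changes the sign of $R$. So we may assume
$$P+R<0 .$$
Let $\ell=ax+cd+e$ have the same value and derivative as $F$ at $A_0$. By (4), this means $a/2+c=\beta$ and $a/2+ck=P+(R+\beta)k$. Hence
$$\frac a2=\frac{P+Rk}{1-k},\qquad c=\beta-\frac a2 . \tag{5}$$
We first show that $\ell\le F$ on $\{t\le1\}$. We then modify $\ell$ for large $s$.

*Step 1: rank-one lines through $A_0$.* Suppose that $A\in\mathcal V$ satisfies $|a_+-x_0|=|a_--y_0|$, that is, $\det(A-A_0)=0$. On the segment $[A_0,A]$, the function $F$ is convex and $\det$ is affine. Therefore
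$$F(A)\ge\ell(A_0)+D\ell(A_0)(A-A_0)=a\operatorname{Re}a_++cd+e . \tag{6}$$
We can choose such an $A$ with $|a_+|=x_0$, $|a_-|=y_0$ and $a_+\ne x_0$. Then $F(A)=F(A_0)=ax_0+cd+e$, and (6) gives
$$a\ge0 .$$
This is the Baker–Ericksen inequality.

Next suppose that $A\in\mathcal V$ satisfies $|y-y_0|\le|x-x_0|\le y+y_0$. By isotropy we may take $a_+=x$ and rotate $a_-$ until $|a_--y_0|=|x-x_0|$. Then (6) gives $F(A)\ge\ell(A)$. In the variables $s,t$, this says
$$F\ge\ell\quad\text{on }\mathcal V\cap Z,\qquad Z=\{(s-1)(t-k)\ge0,\ \ t\le1,\ \ s\ge k\}. \tag{7}$$

*Step 2: dilations of $\ell$.* For $r>0$ define
$$\ell_r(A)=r^p\ell(A/r)+\gamma\,d\log r .$$
By (3), $(F-\ell_r)(A)=r^p(F-\ell)(A/r)$. So (7) implies
$$F(A)\ge\ell_r(A)\qquad\text{if }A\in\mathcal V\text{ and }A/r\in Z. \tag{8}$$
With $m=-(p-2)c-\gamma$, we have
$$\partial_r\ell_r(A)=r^{p-1}q(A/r),\qquad q=(p-1)ax-md+pe . \tag{9}$$
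Since $F-\ell$ vanishes to first order at $A_0$, we have $q(A_0)=0$. By (5),
$$\frac{(p-1)a}2-m=\frac a2+R=\frac{P+R}{1-k}<0 .$$
Hence $m>0$, and $\mu=(p-1)a/(2m)$ lies in $[0,1)$. Using $q(A_0)=0$, we can write
$$q=m\big[(s-\mu)(\mu-t)-(1-\mu)(\mu-k)\big]. \tag{10}$$

We claim that $\mu\ge k$. This is clear if $k\le0$. If $k>0$, then $A_0/r\in Z$ for $r$ near $1$. By (8), $r\mapsto\ell_r(A_0)$ has a local maximum at $r=1$. Its second derivative there is $m\big(2k-\mu(1+k)\big)$. Hence $\mu\ge2k/(1+k)\ge k$.

Since $k\le\mu<1$, formula (10) gives
$$q\ge0\ \text{ on }\{s\ge1,\ t\le k\},\qquad q\le0\ \text{ on }\{s\le1,\ t\ge k\}\cup\{s\le k\}. \tag{11}$$
For the second assertion, note that $s-\mu$ and $\mu-t$ cannot both be negative, because $t\le s$.

*Step 3: $\ell\le F$ on $\mathcal V\cap\{t\le1\}$.* By (7) and continuity, we need only consider $A\ne0$ outside $Z$. There are three possibilities.

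* If $s>1$ and $t<k$, increase $r$ from $1$ until $A/r$ first reaches the boundary of $\{s>1,\ t<k\}$.
* If $s<1$ and $t>k$, decrease $r$ from $1$ until $A/r$ first reaches the boundary of $\{s<1,\ t>k\}$.
* If $s<k$, decrease $r$ from $1$ to $s/k$.

In each case we stop at some $r\in(0,\infty)$ with $A/r\in Z$. By (9) and (11), $\ell_r(A)$ does not decrease along the way. Thus $\ell(A)\le\ell_r(A)\le F(A)$, by (8).

If $\mathcal V\subset\{d<0\}$, then $t<0$ throughout $\mathcal V$, and $W=\ell$ finishes the proof. In all other cases $\mathrm{Id}\in\mathcal V$, so Lemma 7 applies.

*Step 4: continuation beyond $t=1$.* Put $u(\sigma)=a\sigma+c\sigma^2+e$ and $\delta=u-\psi$. We have the identities
$$\ell=u(s)-yu'(s)=u(t)+yu'(t). \tag{12}$$
Step 3 at $\mathrm{Id}$ gives $\delta(1)\le0$. The first inequality of Lemma 7 at $A_0$ gives $\delta(1)-y_0\delta'(1)\ge0$. Hence $\delta'(1)\le0$.

Define
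$$\sigma_1=\sup\{\sigma\ge1:\ \delta'\le0\text{ on }[1,\sigma]\}\in[1,\infty].$$
Both $\delta$ and $\delta'$ are non-positive between $1$ and $\sigma_1$. If $1\le t\le\sigma_1$, then (12) and the second inequality of Lemma 7 give
$$\ell-F\le\delta(t)+y\delta'(t)\le0 .$$
Together with Step 3, this proves
$$\ell\le F\quad\text{on }\mathcal V\cap\{t\le\sigma_1\}. \tag{13}$$
If $\sigma_1=\infty$, take $W=\ell$.

*Step 5: gluing.* Suppose $\sigma_1<\infty$. Then
$$\delta(\sigma_1)\le0,\qquad\delta'(\sigma_1)=0,\qquad\delta''(\sigma_1)\ge0 .$$
We have $\psi'''(\sigma)=\rho\,\sigma^{p-3}$, where $\rho=p(p-1)(p-2)g(1)+2\gamma$.

We claim that $\rho\le0$. If $p=1$, then $\rho=0$. If $p>1$, then $\delta'(0+)=a$. Were $\rho>0$, the function $\delta'$ would be strictly concave, and we would get the contradiction
$$0\le a=\delta'(0+)<\delta'(\sigma_1)-\sigma_1\delta''(\sigma_1)\le0 .$$

Now define
$$U(\sigma)=\begin{cases}u(\sigma),&\sigma\le\sigma_1,\\ \psi(\sigma)+\delta(\sigma_1),&\sigma\ge\sigma_1,\end{cases}\qquad\qquad W=U(s)-yU'(s).$$
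The function $U$ is $C^1$. For $s\le\sigma_1$ we have $W=\ell\le F$, by (12) and (13). In particular, $W(A_0)=F(A_0)$. For $s\ge\sigma_1$, Lemma 7 gives
$$W=\psi(s)-y\psi'(s)+\delta(\sigma_1)\le F .$$

It remains to check that $W$ is of type I. The function $U''$ is constant below $\sigma_1$, jumps by $-\delta''(\sigma_1)\le0$ at $\sigma_1$, and is non-increasing afterwards. So $\omega=-\frac12U'''$ is a non-negative Radon measure supported in $[\sigma_1,\infty)$, and
$$U(\sigma)=u(\sigma)-\int(\sigma-\lambda)_+^2\,d\omega(\lambda).$$
Since $-(s-\lambda)_+^2+2y(s-\lambda)_+=(s-\lambda)_+(\lambda-t)$, we conclude that
$$W=\ell+\int N_{\lambda,1}\,d\omega(\lambda).$$
As $a\ge0$, this is a model function of type I. $\square$

## 5. Proofs of the main results

### Proof of Theorem 2

Write $F=F_0+G_0(\det)$ as in Lemma 6. We first show that, at a dense set of points of $\mathcal V$, the function $F_0$ is touched from below by a model function of the stated type.

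*Suppose $p\ge1$.* The claim is Proposition 8, since the convex function $g$ is differentiable outside a countable set.

*Suppose $p<1$ and $\mathcal V=\mathbb R^{2\times2}$.* By (2), $F_0(A)=o(|A|)$ as $|A|\to\infty$. A convex function of sublinear growth on a line is constant. So $F_0$ is constant on every rank-one line, and hence constant.

*Suppose $p<1$ and $\mathcal V\subset\mathbb R^{2\times2}_+$.* The cone $\mathcal V$ is invariant under inversion. As in [1, §9], we use the Shield transformation
$$\widehat E(A)=\det A\;E(A^{-1}).$$
This involution preserves order and isotropy. It also preserves rank-one convexity. Indeed, let $A=\tau_1A_1+\tau_2A_2$ be a convex combination of rank-one connected matrices. Then $A_1^{-1}$ and $A_2^{-1}$ are rank-one connected, and $A^{-1}$ is their convex combination with weights $\tau_i\det A_i/\det A$.

By (2), $\widehat{F_0}$ satisfies (3) with degree $2-p>1$. A logarithmic term occurs only when $2-p=2$. So Proposition 8 applies to $\widehat{F_0}$. Finally,
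$$\widehat x=x,\qquad\widehat y=y,\qquad\widehat d=1,\qquad\widehat 1=d,\qquad\widehat{N_{\lambda,\theta}}=\lambda^2M_{1/\lambda,\theta}.$$
Hence the transform of a type I function is of type II, and the claim follows.

Adding to these model functions a supporting line of $G_0$, composed with $\det$, gives model functions that touch $F$ from below at a dense set of points. The supremum of all model minorants of the stated type is finite and rank-one convex on the open set $\mathcal V$. It is therefore continuous there. Since it agrees with $F$ on a dense set, it equals $F$ on $\mathcal V$. $\square$

### Proof of Theorem 1

Statement 3 implies statement 2, by taking $\nu$ to be the distribution of $Df$. That statement 2 implies statement 1 is the classical lamination argument, applied in small balls contained in $\mathcal V$.

Assume statement 1, and let $\nu\in\mathscr M$ satisfy $\nu(\mathcal U)=1$ and $A=\bar\nu\in\mathcal U$.

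Suppose first that $A\in\mathcal V$. Each model minorant $W$ in Theorem 2 satisfies $W\le F$ on all of $\mathcal U$, by continuity. Lemma 5 gives
$$W(A)\le\int^*W\,d\nu\le\int^*F\,d\nu .$$
Taking the supremum over $W$ proves the required inequality.

The only other possibility is $A\in\partial Q_K$, with $\nu$ concentrated on $Q_K$. Then
$$|A|^2\le\Big(\int|B|\,d\nu(B)\Big)^2\le\int|B|^2\,d\nu(B)\le K\int\det B\,d\nu(B)=K\det A=|A|^2 .$$
Equality holds throughout. So $\nu$-almost every $B$ has the same operator norm and determinant as $A$, and hence the same Euclidean norm. Strict convexity of $\|\cdot\|^2$ forces $\nu$ to be the Dirac mass at $A$, and the inequality is trivial. $\square$

### Proof of Corollary 3

(a) Finite rank-one convex functions are continuous, so the first assertion is Theorem 1 with $G=0$. For the second, we always have $V^{qc}\le V^{rc}$. If $V$ has no finite rank-one convex minorant, both envelopes are $-\infty$. Otherwise $V^{rc}$ is finite and inherits isotropy and homogeneity from $V$. It is then quasiconvex, so $V^{rc}\le V^{qc}$.

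(b) Let $\nu$ be a homogeneous $W^{1,q}$-gradient Young measure with $\int^*F\,d\nu<\infty$. Then $\nu$ is supported in $Q_K$. For $q>2K/(K+1)$, every such measure belongs to $\mathscr M$, by [1, Corollary 4.3]. Also
$$|\bar\nu|^2\le\int|B|^2\,d\nu(B)\le K\det\bar\nu,$$
so $\bar\nu\in Q_K$. Now apply Theorem 1.

(c) Apply Theorem 1 with $p=0$ and $\mathcal U=\mathbb R^{2\times2}_+$, taking $\nu$ to be the distribution of $Df$.

(d) Let $f_j\rightharpoonup f$ in $W^{1,2}$, and assume that $\liminf_j\int_\Omega F(Df_j)$ is finite. Pass to a subsequence that realises the lower limit and generates a Young measure $(\nu_z)$. For a.e. $z$ we have $\nu_z\in\mathscr M$ and $\bar\nu_z=Df(z)$; see [11]. The extended integrand is lower semicontinuous and bounded below, so
$$\liminf_j\int_\Omega F(Df_j)\ge\int_\Omega\int F\,d\nu_z\,dz .$$
Thus almost every $\nu_z$ is concentrated on $\mathbb R^{2\times2}_+$, and $\det Df(z)=\int\det\,d\nu_z>0$. By Theorem 1, the inner integral is at least $F(Df(z))$. $\square$
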